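\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}

\title{Hall--Littlewood polynomials of type BC with six boundary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D52, 05E05, 42C05}
\keywords{Koornwinder polynomials, Hall--Littlewood polynomials, Bernstein--Szeg\H{o} weights}

\begin{document}

\begin{abstract}
The Koornwinder polynomials at $q=0$ depend on a bulk parameter $t$ and four boundary parameters, and Venkateswaran expressed them as sums over the hyperoctahedral group. In the first part of this paper we extend her construction to six boundary parameters. We give a formula for the polynomial attached to each partition, prove that the whole family is orthogonal, and evaluate the norms. In the second part we show that this is the largest possible family. Let $0<|t|<1$, and replace the one-variable weight by an arbitrary measure with infinite support. Then Gram--Schmidt along the dominance order gives an orthogonal basis in every rank if and only if the measure belongs to the six-parameter family. It is enough to assume orthogonality in one rank exceeding an absolute constant.
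\end{abstract}

\maketitle

\section{Introduction}

In \cite[\S 10]{MacO}, Macdonald showed that the Hall--Littlewood polynomials of a root system, which are given by a sum over the Weyl group, are orthogonal for an explicit density on the torus. For $BC_n$ this density involves a bulk parameter $t$ and two boundary parameters. Koornwinder's polynomials \cite{K} involve $q$, $t$ and four boundary parameters. Both families arise from the monomial basis by Gram--Schmidt along the dominance order. This order is only partial, so there is no formal reason for two polynomials with incomparable indices to be orthogonal. That they are is the basic theorem of each theory.

In \cite{V}, Venkateswaran treated the Koornwinder polynomials at $q=0$. Their density is
\begin{equation}\label{density}
\Delta^{(n)}(z)=\frac{1}{2^nn!}\prod_{i=1}^n\frac{1-z_i^{\pm2}}{h(z_i^{\pm1})}\prod_{1\le i<j\le n}\frac{1-z_i^{\pm1}z_j^{\pm1}}{1-tz_i^{\pm1}z_j^{\pm1}},
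\end{equation}
where $h$ is a polynomial of degree four and one multiplies over all choices of sign. She found a formula for every partition and proved orthogonality and the norm evaluation directly. Van Diejen and Emsiz \cite{DE} then used these polynomials to diagonalize a $q$-boson system with boundary. For $h$ of higher degree, van Diejen \cite[Theorem 3.4]{vD} had found the polynomials whose index is far from the walls of the Weyl chamber. Van Diejen, de la Maza and Ryom-Hansen \cite{DMR} obtained formulas and orthogonality relations for sufficiently deep weights of any reduced root system; in type $C_n$ this covers even $h$ and partitions with no small parts. They also reported computer experiments in which orthogonality fails near the walls. To our knowledge, complete orthogonality for \eqref{density} with $t\neq0$ was previously known only for $\deg h\le4$.

In this work we determine exactly how far the theory extends. We construct the complete orthogonal family for $\deg h\le6$ (Corollary \ref{six}). This comes from a formula valid for every $h$ and every partition, which reduces orthogonality to the small parts of the partition (Theorem \ref{orthog}), together with an evaluation of the remaining integrals as finite sums (Theorem \ref{eval}). We then prove the converse, allowing any measure with infinite support in place of the one-variable weight. For $0<|t|<1$, the family is orthogonal in every rank only for the weights \eqref{density} with $\deg h\le6$. Moreover, there is an absolute constant $n_0$ such that any single rank $n\ge n_0$ forces this conclusion (Theorem \ref{class}). We show that $n_0\ge4$, but our argument gives no numerical upper bound. We do not consider the nonsymmetric theory.

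Our method in the first part is the one-variable-at-a-time integration of \cite{V}. We organize it by operators that add a part to a partition; these are type $BC$ versions of the Hall--Littlewood raising operators \cite{J}, \cite[Ch.~III]{Mac}. The convexity argument for triangularity follows \cite{vD,DMR}. The second part uses Jacobi matrices, as in \cite{GC}, and Uvarov's description of orthogonal polynomials for a measure divided by a polynomial \cite{U}. A different characterization of Bernstein--Szeg\H{o} measures in two variables is given in \cite{GI}.

The paper has two parts, the construction and the classification. Each begins with notation and continues with the main results. The first part ends with an application to ranks two and three.

\section{Hall--Littlewood polynomials with additional boundary parameters}

\subsection{Background and Notation}

A partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ may have zero parts. We write $|\lambda|$ for its sum and $m_i(\lambda)$ for the multiplicity of $i$. Dominance is defined by $\mu\le\lambda$ if $\mu_1+\dots+\mu_i\le\lambda_1+\dots+\lambda_i$ for all $i$; we do not require $|\mu|=|\lambda|$. We put
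\[
[j]=\frac{1-t^j}{1-t},\qquad [j]!=[1]\cdots[j],\qquad (a;t)_j=(1-a)(1-at)\cdots(1-at^{j-1}).
\]

The hyperoctahedral group $B_n$ permutes and inverts $z_1,\dots,z_n$. The ring $\Lambda^{(n)}$ of invariant real Laurent polynomials is the ring of symmetric polynomials in $x_i=z_i+z_i^{-1}$. Let $m_\lambda$ be the sum of the distinct monomials in the orbit of $z^\lambda$. Let $V_k^{(n)}$ be the span of the $m_\lambda$ with $\lambda_1\le k$, and $U_s$ the span of those with $|\lambda|\le s$. In terms of the $x_i$, these are the symmetric polynomials of degree at most $k$ in each variable, and of total degree at most $s$. We drop the superscript $(n)$ when it is clear.

Throughout, $-1<t<1$. A real polynomial $h$ with $h(0)=1$ is \emph{admissible} if $(1-u^2)/h(u)$ has no pole in $|u|\le1$. We write
\[
h(u)=\prod_{r=1}^{2d+2}(1-t_ru),\qquad \eta=t_1\cdots t_{2d+2},\qquad d\ge1,
\]
where some $t_r$ may be zero. Admissibility means that $|t_r|<1$, except that $1$ and $-1$ may each occur once. In particular $|\eta|<1$. For such $h$ we have the positive definite inner product
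\[
\langle f,g\rangle_n=\int_T fg\,\Delta^{(n)}\,dT,
\]
where $dT$ is normalized Haar measure on the $n$-torus $T$. We set $\langle1,1\rangle_0=1$.

\begin{definition}\label{defP}
Let $P_\lambda^{(n)}$ be the unique element of the form $m_\lambda+\sum_{\mu<\lambda}c_\mu m_\mu$ that is orthogonal to $m_\mu$ for all $\mu<\lambda$. We say that \emph{property $O_n$} holds if the $P_\lambda^{(n)}$ are pairwise orthogonal.
\end{definition}

Put $\Omega(u;z)=\prod_j(1-tuz_j^{\pm1})/(1-uz_j^{\pm1})$. Separating the first variable in \eqref{density} gives
\begin{equation}\label{split}
\Delta^{(n)}(u,z)=\frac1{2n}\,\frac{1-u^{\pm2}}{h(u^{\pm1})\,\Omega(u^{\pm1};z)}\,\Delta^{(n-1)}(z).
\end{equation}
For $k\ge0$ and $f\in\Lambda^{(n-1)}$ define
\begin{equation}\label{Ck}
C_kf=\sum_{i=1}^n\ \sum_{u\in\{z_i,z_i^{-1}\}}u^{-k}\frac{h(u)}{1-u^2}\,\Omega(u;\hat z_i)\,f(\hat z_i),
\end{equation}
where $\hat z_i$ lists the variables other than $z_i$. In the other direction, define $\partial_k:V_k^{(n)}\to V_k^{(n-1)}$ by $(\partial_kg)(z)=\lim_{u\to0}u^kg(u,z)$. This map sends $m_{(k,\mu)}$ to $m_\mu$ and kills $m_\lambda$ if $\lambda_1<k$.

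We can now introduce our polynomials. Write $\lambda=(\alpha,\nu)$, where $\alpha=(\lambda_1,\dots,\lambda_l)$ consists of the parts that are at least $d$, and $\nu$ consists of the other $p=n-l$ parts. Put
\[
v_\lambda=\prod_{k\ge d}[m_k(\lambda)]!\ \prod_{j=1}^{m_d(\lambda)}(1-\eta t^{2p+j-1}).
\]

\begin{definition}
With this notation, $K_\lambda^{(n)}$ is the function
\begin{equation}\label{K}
\frac{1}{2^pp!\,v_\lambda}\sum_{w\in B_n}w\Bigg(P^{(p)}_\nu(z_{l+1},\dots,z_n)\prod_{i=1}^l z_i^{\lambda_i}\frac{h(z_i^{-1})}{1-z_i^{-2}}\prod_{\substack{i\le l\\ i<j\le n}}\frac{1-tz_i^{-1}z_j^{\pm1}}{1-z_i^{-1}z_j^{\pm1}}\Bigg).
\end{equation}
Equivalently, $K_\lambda=v_\lambda^{-1}C_\alpha P_\nu$, where $C_\alpha=C_{\lambda_1}\cdots C_{\lambda_l}$.
\end{definition}

\begin{remarks}
If $d=1$, then $P_\nu=1$, and \eqref{K} is the formula of \cite{V} with the sum over the zero parts carried out. If $d=2$, then $\nu$ is a column, and $P_\nu$ is given explicitly in Corollary \ref{six}.
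\end{remarks}

\subsection{Main Results}

We first show that $K_\lambda$ is a triangular Laurent polynomial. We then evaluate constant terms and prove the orthogonality relations.

\begin{theorem}\label{poly}
For every $k\ge0$, the operator $C_k$ maps $\Lambda^{(n-1)}$ into $\Lambda^{(n)}$. In particular $K_\lambda^{(n)}\in\Lambda^{(n)}$.
\end{theorem}

\begin{proof}
Let $\Delta_{BC}^{(n)}=\prod_i(z_i-z_i^{-1})\prod_{i<j}(x_i-x_j)$. By \eqref{Ck}, the product $\Delta_{BC}^{(n)}C_kf$ is a constant multiple of the $B_n$-antisymmetrization of
\begin{equation}\label{anti}
z_1^{k+1}h(z_1^{-1})\prod_{j>1}(z_1-tx_j+t^2z_1^{-1})\cdot(\Delta_{BC}^{(n-1)}f)(z_2,\dots,z_n).
\end{equation}
Every antisymmetric Laurent polynomial is divisible by $\Delta_{BC}^{(n)}$.
\end{proof}

\begin{lemma}\label{lead}
Suppose that $k\ge0$ and $\deg h\le2k+2$. Let $\eta_k$ be the coefficient of $u^{2k+2}$ in $h$.
\begin{enumerate}
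\item If $\mu_1\le k$, then $C_km_\mu$ is a combination of the $m_\lambda$ with $\lambda\le(k,\mu)$.
\item If $g\in V_{k-1}^{(p)}$, or if $p=0$ and $g=1$, then for $j\ge1$
\[
\partial_kC_k^jg=[j](1-\eta_kt^{2p+j-1})\,C_k^{j-1}g.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\N$ denote the Newton polytope, which is additive on products. The exponents of $z_1^{k+1}h(z_1^{-1})$ lie in $[-k-1,k+1]$, and $\N(z_1-tx_j+t^2z_1^{-1})\subseteq\N(x_1-x_j)$. So for $f=m_\mu$, the polytope of \eqref{anti} lies in $\N(\Delta_{BC}^{(n)})+\N(m_{(k,\mu)})$. This set is convex and $B_n$-invariant, so it also contains $\N(\Delta_{BC}^{(n)})+\N(C_km_\mu)$. Cancelling the common summand gives $\N(C_km_\mu)\subseteq\N(m_{(k,\mu)})$. Applying the functionals $\lambda\mapsto\lambda_1+\dots+\lambda_i$ proves (1).

(2) Let $f\in V_k^{(n-1)}$. Multiply \eqref{Ck} by $z_1^k$ and let $z_1\to0$. The term $u=z_1$ tends to $f$, and the term $u=z_1^{-1}$ tends to $-\eta_kt^{2n-2}f$. In every other term, the factor of $\Omega$ that involves $z_1$ tends to $t$. Hence
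\[
\partial_kC_kf=(1-\eta_kt^{2n-2})f+tC_k\partial_kf,
\]
where the last term is absent if $n=1$. By induction, the constant in (2) is $\sum_{i=1}^jt^{j-i}(1-\eta_kt^{2p+2i-2})$, which has the stated value.
\end{proof}

\begin{theorem}\label{triang}
We have $K_\lambda=m_\lambda+\sum_{\mu<\lambda}c^\lambda_\mu m_\mu$ for some real $c^\lambda_\mu$.
\end{theorem}

\begin{proof}
Repeated use of Lemma \ref{lead}(1) shows that only $\mu\le\lambda$ occur. The coefficient of $m_\lambda$ in $C_\alpha P_\nu$ is the coefficient of $m_\nu$ in $\partial_{\lambda_l}\cdots\partial_{\lambda_1}C_\alpha P_\nu$. Since $\eta_d=\eta$ and $\eta_k=0$ for $k>d$, Lemma \ref{lead}(2) shows that this polynomial is $v_\lambda P_\nu$.
\end{proof}

The next lemma places no restriction on the degree of $h$.

\begin{lemma}\label{adj}
If $k\ge0$, $f\in\Lambda^{(n-1)}$ and $g\in V_k^{(n)}$, then $\langle C_kf,g\rangle_n=\langle f,\partial_kg\rangle_{n-1}$.
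\end{lemma}

\begin{proof}
The $2n$ terms of \eqref{Ck} contribute equally. Take the term $u=z_1^{-1}$ and use \eqref{split}. The integral over $z_1$, which we rename $u$, is
\[
\oint_{|u|=1}\frac{1-u^2}{h(u)\Omega(u;z)}\,u^kg(u,z)\,\frac{du}{2\pi iu}.
\]
The function in front of $du/(2\pi iu)$ is holomorphic on the closed unit disc, and its value at $0$ is $\partial_kg$.
\end{proof}

For $\kappa\in\mathbb Z_{\ge0}^{2d+2}$, let $\tau_\kappa$ be the list of the $|\kappa|$ points $t^jt_r$ with $0\le j<\kappa_r$.

\begin{theorem}\label{eval}
For $f\in V_{2d+1}^{(n)}$ and generic parameters,
\begin{equation}\label{sum}
\int_Tf\,\Delta^{(n)}dT=(1-t)^n\sum_{|\kappa|=n}\frac{f(\tau_\kappa)}{\prod_{r<s}(t_rt_s;t)_{\kappa_r+\kappa_s}\ \prod_{r,s}(t^{1+\kappa_s-\kappa_r}t_s/t_r;t)_{\kappa_r}}.
\end{equation}
The right side can be written as a polynomial in $t,t_1,\dots,t_{2d+2}$ divided by a product of factors $1-t^{j+1}$ and $1-t^jt_rt_s$, with $j\ge0$ and $r<s$. In that form the identity holds for all admissible $h$.
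\end{theorem}

\begin{proof}
Take generic complex parameters in the open unit disc. Lemma \ref{lead}, with $h=1$ and $k=0$, gives the identity $\sum_i\sum_{u=z_i^{\pm1}}\Omega(u;\hat z_i)/(1-u^2)=[n]$. Insert it in the integral and argue as in Lemma \ref{adj} to get
\[
[n]\int_Tf\Delta^{(n)}dT=\int_T\Delta^{(n-1)}(z)\oint_{|u|=1}\frac{(1-u^2)f(u,z)}{h(u)h(u^{-1})\Omega(u;z)}\,\frac{du}{2\pi iu}\,dT.
\]
There is no pole at $u=0$, because $f\in V_{2d+1}$. The residue at $u=t_r$ is
\[
\frac{f(t_r,z)}{\Omega(t_r;z)}\prod_{s\ne r}\frac1{(1-t_rt_s)(1-t_s/t_r)},
\]
and division by $\Omega(t_r;z)$ replaces $t_r$ by $tt_r$ in $\Delta^{(n-1)}$.

Iterating gives a sum over lattice paths from $0$ to points $\kappa$ with $|\kappa|=n$. Along every path, the factors $1-t_rt_s$ multiply to $\prod_{r<s}(t_rt_s;t)_{\kappa_r+\kappa_s}$. The other factors sum to a number $A_\kappa$. With $y_s=t^{\kappa_s}t_s$ and unit vectors $\mathbf e_r$, we have
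\[
A_0=1,\qquad A_\kappa=\sum_{r:\,\kappa_r>0}A_{\kappa-\mathbf e_r}\prod_{s\ne r}\frac1{1-ty_s/y_r}.
\]
We claim that $A_\kappa=(t;t)_{|\kappa|}\,c_\kappa$, where $c_\kappa=\prod_{a\in\tau_\kappa}\prod_s(1-y_s/a)^{-1}$. Telescoping along each string of $\tau_\kappa$ gives
\[
\frac{c_{\kappa-\mathbf e_r}}{c_\kappa}\prod_{s\ne r}\frac1{1-ty_s/y_r}=\frac{\prod_s(1-y_r/t_s)}{\prod_{s\ne r}(1-y_r/y_s)}.
\]
The right side vanishes if $\kappa_r=0$. It is the coefficient of $(1-u/y_r)^{-1}$ in the partial fraction expansion of $\prod_s(1-u/t_s)/(1-u/y_s)$. Comparing $u=0$ with $u=\infty$ shows that its sum over $r$ is $1-t^{|\kappa|}$. This proves the claim, and \eqref{sum} follows on dividing by $[n]!$.

The integral is holomorphic in the open polydisc. The irreducible denominators of \eqref{sum} that are not listed in the theorem are $t$, the $t_r$, and those of the form $t_r-t^jt_s$. Each vanishes somewhere in the polydisc, so each cancels. The cases $t_r=\pm1$ follow by dominated convergence along the real axis.
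\end{proof}

\begin{remarks}
The residue recursion extends the one used in \cite{V} for Gustafson's integral at $q=0$. Sums over such strings appear in \cite{St}, and the partial fraction identity is the one used in \cite{Mi}. One should not expect a product formula beyond four parameters. For $n=1$ and five parameters, the constant term is $(1-e_4+e_1e_5-e_5^2)/\prod_{r<s}(1-t_rt_s)$, where the $e_i$ are the elementary symmetric functions of the $t_r$.
\end{remarks}

\begin{theorem}\label{orthog}
For every admissible $h$ and every partition $\lambda$, we have $K_\lambda=P_\lambda$. If $\lambda=(\alpha,\nu)$ and $\mu=(\beta,\nu')$ are split as above, then
\begin{equation}\label{reduce}
\langle K_\lambda,K_\mu\rangle_n=\begin{cases}v_\lambda^{-1}\langle P_\nu,P_{\nu'}\rangle_p&\text{if }\alpha=\beta,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
We compute $\langle C_\alpha P_\nu,C_\beta P_{\nu'}\rangle_n$ by induction on $n$. There is nothing to do if $\alpha$ and $\beta$ are both empty. Otherwise we may assume that $k=\lambda_1\ge\mu_1$, so that $k\ge d$ and $C_\beta P_{\nu'}\in V_k$. Lemma \ref{adj} removes the first $C_k$ on the left and applies $\partial_k$ on the right. The result is zero if $\mu_1<k$. If $\mu_1=k$, Lemma \ref{lead}(2) removes one $C_k$ on the right and produces the corresponding factor of $v_\mu$. The product is therefore zero unless $\alpha=\beta$. In that case $v_\mu=v_\lambda$, and the product is $v_\lambda\langle P_\nu,P_{\nu'}\rangle_p$. This proves \eqref{reduce}.

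If $\mu<\lambda$, then either $\alpha\ne\beta$, or $\alpha=\beta$ and $\nu'<\nu$. In both cases $\langle K_\lambda,K_\mu\rangle_n=0$. Together with Theorem \ref{triang}, this gives $K_\lambda=P_\lambda$.
\end{proof}

\begin{corollary}\label{core}
Property $O_n$ holds if and only if, for each $p\le n$, the $P_\nu^{(p)}$ with $\nu_1<d$ are pairwise orthogonal. In particular, $O_n$ implies $O_{n-1}$.
\end{corollary}

We now take $d=2$. Let $e_i=m_{1^i}$ be the elementary symmetric polynomials in $x_1,\dots,x_p$. The numbers $g_{ij}=\langle e_i,e_j\rangle_p$ are given by \eqref{sum} with $f=e_ie_j$. Put $G_r^{(p)}=\det(g_{ij})_{0\le i,j\le r}$ and $G_{-1}^{(p)}=1$.

\begin{corollary}\label{six}
Let $h$ be admissible of degree at most $6$. Given $\lambda$, put $r=m_1(\lambda)$ and $p=m_0(\lambda)+m_1(\lambda)$. Then $P_\lambda^{(n)}$ is given by \eqref{K} with $d=2$ and
\[
P_\nu^{(p)}=\frac1{G^{(p)}_{r-1}}\det\begin{pmatrix}g_{00}&\cdots&g_{0r}\\ \vdots&&\vdots\\ g_{r-1,0}&\cdots&g_{r-1,r}\\ e_0&\cdots&e_r\end{pmatrix}.
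\]
For all $n$, $\lambda$ and $\mu$, we have
\[
\int_TK_\lambda K_\mu\,\Delta^{(n)}dT=\delta_{\lambda\mu}\,\frac{G_r^{(p)}}{v_\lambda\,G_{r-1}^{(p)}}.
\]
\end{corollary}

\begin{proof}
The partitions with all parts less than $2$ form a chain. On this chain Definition \ref{defP} is ordinary Gram--Schmidt, which gives the determinant, the orthogonality, and the squared norm $G_r^{(p)}/G_{r-1}^{(p)}$. Now apply Theorem \ref{orthog}.
\end{proof}

\subsection{Application}

In small rank, Corollary \ref{core} allows a few more parameters.

\begin{theorem}\label{low}
Let $h$ be admissible of degree at most $8$. Then $O_2$ holds. If $h$ is an even polynomial, then $O_3$ holds.
\end{theorem}

\begin{proof}
Take $d=3$. For $p\le2$, the partitions with $\nu_1\le2$ form a chain. For $p=3$, the only incomparable pair is $(2,0,0)$, $(1,1,1)$. If $h$ is even, the density is invariant under $z\mapsto-z$, and uniqueness gives $P_\nu(-z)=(-1)^{|\nu|}P_\nu(z)$. These two polynomials then have opposite parity, so they are orthogonal.
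\end{proof}

\section{Classification of the weights}

\subsection{Background and Notation}

Let $\sigma$ be a probability measure on $[-2,2]$ with infinite support. Put $X(\zeta)=\zeta+\zeta^{-1}$, and define the polynomial $Q$ by $Q(X(z),X(w))=1-tz^{\pm1}w^{\pm1}$. It has degree $2$ in each variable when $t\ne0$, and it is positive on $[-2,2]^2$. Set
\[
W=\prod_{i<j}Q(x_i,x_j),\qquad \delta=\prod_{i<j}(x_i-x_j),\qquad [F,G]=\int\frac{FG}{W}\,d\sigma^{\otimes n}.
\]
The inner product $\langle f,g\rangle_n=[\delta f,\delta g]/n!$ on $\Lambda^{(n)}$ defines $P_\lambda$ and $O_n$ as in Definition \ref{defP}. Up to a constant, the inner product of Section 2 is the case where $\sigma$ is proportional to
\[
d\sigma_h=\frac{\sqrt{4-x^2}}{2\pi|h(z)|^2}\,dx,\qquad x=X(z).
\]
If $t=0$, then $O_n$ holds for every $\sigma$, since $\delta P_\lambda$ is a determinant of one-variable orthogonal polynomials. From now on $0<|t|<1$.

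The orthonormal polynomials of $\sigma$ satisfy $x\varphi_i=a_{i+1}\varphi_{i+1}+b_i\varphi_i+a_i\varphi_{i-1}$, with $0<a_i\le2$ and $|b_i|\le2$. Let $J_i$ be the Jacobi matrix restricted to indices at least $i$. For $0<|\zeta|<1$ and $X=X(\zeta)$, put
\[
q_i(\zeta)=\int\frac{\varphi_i(x)}{X-x}\,d\sigma,\qquad M_i(\zeta)=\big((X-J_i)^{-1}\big)_{ii}.
\]
The recurrence and the orthogonality of the $\varphi_i$ give the standard relations
\begin{gather}
q_i=a_iM_iq_{i-1},\qquad M_i^{-1}=X-b_i-a_{i+1}^2M_{i+1},\qquad \varphi_i(X)q_i=\int\frac{\varphi_i(x)^2}{X-x}\,d\sigma,\label{weyl}\\
M_i=\zeta+b_i\zeta^2+(a_{i+1}^2+b_i^2-1)\zeta^3+\cdots.\label{taylor}
\end{gather}
Both $M_i$ and $\varphi_i(X)q_i$ are Cauchy transforms of probability measures on $[-2,2]$. Such transforms form a compact family of zero-free holomorphic functions on the punctured disc. By Bessel's inequality, $q_i\to0$ locally uniformly.

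The matrix with all $a_i=1$ and $b_i=0$ has $M_i=\zeta$. We measure the distance from it by
\[
\epsilon_k=\sup_{i>k}\big(|b_i|+|a_{i+1}-1|\big).
\]
By the resolvent identity, $M_i=\zeta+O(\epsilon_k)$ for $i>k$, locally uniformly in $\zeta$.

We will also need an integral formula. Let $y=(y_1,\dots,y_r)\in[-2,2]^r$, with $y_a=X(w_a)$, and put $\mathbf Q(x,y)=\prod_aQ(x,y_a)$. The zeros of $\mathbf Q(X(\zeta),y)$ in the disc are the points $tw_a^{\pm1}$. Let $\Gamma$ bound a thin annulus around $|\zeta|=|t|$. Suppose that $R(x)$ is a combination of the $\varphi_i$ with $i\ge j$, and that $\deg g<j+2r$. The polynomial part of $g/\mathbf Q$ is then orthogonal to $R$, so partial fractions give
\begin{equation}\label{contour}
\int\frac{Rg}{\mathbf Q}\,d\sigma(x)=-\frac1{2\pi i}\oint_\Gamma\frac{g(X)}{\mathbf Q(X,y)}\Big(\int\frac{R(x)}{X-x}\,d\sigma(x)\Big)\,dX(\zeta).
\end{equation}

The following lemma is classical; see \cite{GC}.

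\begin{lemma}\label{BS}
If $\epsilon_k=0$, then $\sigma$ is proportional to $\sigma_h$ for an admissible $h$ of degree at most $2k+2$.
\end{lemma}

\begin{proof}
Put $h_{k+2}=h_{k+1}=1$ and $h_i=(1-b_i\zeta+\zeta^2)h_{i+1}-a_{i+1}^2\zeta^2h_{i+2}$ for $i\le k$. By \eqref{weyl}, $M_i=\zeta h_{i+1}/h_i$. So $h=h_0$ has degree at most $2k+2$, satisfies $h(0)=1$, and has no zero in the open disc. Downward induction gives
\[
\zeta h_1(\zeta)h(\zeta^{-1})-\zeta^{-1}h_1(\zeta^{-1})h(\zeta)=a_1^2\cdots a_{k+1}^2(\zeta-\zeta^{-1}).
\]
Since $h$ is real, its only possible zeros on the circle are therefore simple zeros at $\pm1$. Stieltjes inversion of $M_0=\zeta h_1/h$ gives $\sigma=a_1^2\cdots a_{k+1}^2\sigma_h$. There are no atoms at $\pm2$, since these would require double poles of $M_0$ at $\zeta=\pm1$.
\end{proof}

\subsection{Main Results}

We show in turn that orthogonality forces $\sigma$ to be a multiple of some $\sigma_h$, that $\deg h$ is bounded, and that $\deg h\le6$ if the rank is large.

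\begin{theorem}\label{rigid}
If $O_n$ holds for some $n\ge2$, then $\epsilon_k=0$ for some $k$. Hence $\sigma$ is proportional to $\sigma_h$ for an admissible $h$.
\end{theorem}

\begin{proof}
Suppose that $\epsilon_k>0$ for all $k$, and let $k\to\infty$. All estimates are locally uniform in $0<|\zeta|<1$. Put $r=n-1$ and $j=k-r$, and write the variables as $(x,y_1,\dots,y_r)$. For $G$ antisymmetric in $y$, let $\Alt G=G-\sum_as_aG$, where $s_a$ exchanges $x$ and $y_a$.

The polynomial $F=\delta P_{(k,0,\dots,0)}$ has total degree $k+\binom n2$. By $O_n$, the polynomial $P_{(k,0,\dots,0)}$ is orthogonal to $V_{k-1}$. Only the antisymmetric part of $G$ contributes to $[F,G]$, so
\begin{equation}\label{box}
[F,G]=0\quad\text{if $G$ has degree less than $j+2r$ in each variable.}
\end{equation}
Expand $F$ in products $\varphi_{i_1}\cdots\varphi_{i_n}$. Taking $G=W\varphi_{i_1}\cdots\varphi_{i_n}$ shows that every product which occurs has an index at least $j$. For large $k$, the total degree allows only one such index. Thus $F$ is a nonzero multiple of $\Alt(\delta(y)R)$, where
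\[
R=\sum_{i=0}^{2r}v_i(y)\frac{\varphi_{j+i}(x)}{a_{j+1}\cdots a_{j+i}},\qquad\deg v_i\le2r-i,
\]
and the $v_i$ are symmetric polynomials. We scale $R$ so that the squares of all the coefficients of the $v_i$ sum to $1$.

By \eqref{weyl}, we have $\int R\,d\sigma(x)/(X-x)=q_jE\Psi$, where
\[
E=\zeta^{-r}M_{j+1}\cdots M_k,\qquad \psi_i=\frac{M_{j+1}\cdots M_{j+i}}E,\qquad\Psi(\zeta,y)=\sum_iv_i(y)\psi_i(\zeta).
\]
Here $\psi_i=\zeta^i+O(\zeta^{i+1})$, and
\begin{equation}\label{psi}
\psi_{r-1}=\zeta^r(X-b_k-a_{k+1}^2M_{k+1}),\qquad\psi_r=\zeta^r,\qquad\psi_{r+1}=\zeta^rM_{k+1}.
\end{equation}
Put $Y=\zeta/t+t/\zeta$ and
\[
D(\zeta,y)=\prod_{a=1}^r(t^2-ty_a\zeta+\zeta^2)=(-t\zeta)^r\prod_{a=1}^r(y_a-Y).
\]

\medskip\noindent\textbf{Claim 1:} After the substitution $y_1=Y$, every coefficient of $\Psi$ as a polynomial in $y_2,\dots,y_r$ is $o(\epsilon_k)$.

\medskip
For $i\ge r$ we have $\psi_i=\zeta^i+O(\epsilon_k)$. The recurrence $\psi_{i-1}=(X-b_{j+i})\psi_i-a_{j+i+1}^2\psi_{i+1}$ then shows that every $\psi_i$ is within $O(\epsilon_k)$ of a polynomial in $\zeta$ of degree at most $2r$. Subtract a multiple $c(y)D$ from $\Psi$ to remove the resulting term in $\zeta^{2r}$. This gives
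\[
\Theta:=\Psi-c(y)D=\Psi_1+O(\epsilon_k),
\]
where $\Psi_1$ is a polynomial of degree less than $2r$ in $\zeta$. All these functions are symmetric polynomials of bounded degree in $y$. Let $\mathcal E$ be $\epsilon_k$ plus the largest modulus of a coefficient of $\Psi_1$.

Given any subsequence, pass to a further one along which $\epsilon_k/\mathcal E$ and $\Psi_1/\mathcal E$ converge, $\Theta/\mathcal E\to\Theta_\infty$, and $\varphi_j(X)q_jE\to N$. The function $N$ has no zeros.

Put $\theta_g(y)=\int(Rg/\mathbf Q)\,d\sigma(x)$. In \eqref{contour} we may replace $\Psi$ by $\Theta$, because $D/\mathbf Q$ is holomorphic in the annulus. Since $q_j\to0$, we have $\theta_g=o(\mathcal E)$ for each fixed polynomial $g$. On the other hand, for $0\le l<2r$,
\[
\frac{\theta_{x^l\varphi_j}}{\mathcal E}\longrightarrow\theta_l^\infty(y)=-\frac1{2\pi i}\oint_\Gamma\frac{X^lN\Theta_\infty}{\mathbf Q(X,y)}\,dX(\zeta).
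\]
Both statements are uniform on $[-2,2]^r$.

Apply \eqref{box} to $G=g(x)y^\beta$, where $g=x^l\varphi_j$ and $y^\beta$ is a fixed monomial. This gives
\[
\int\theta_g\,y^\beta\,\frac{\delta(y)}{W(y)}\,d\sigma^{\otimes r}=\sum_{a=1}^r\int\theta_{x^{\beta_a}}\,g(y_a)\prod_{b\ne a}y_b^{\beta_b}\,\frac{\delta(y)}{W(y)}\,d\sigma^{\otimes r}.
\]
The right side is $o(\mathcal E)$, because $g$ is bounded in $L^1(\sigma)$. So the continuous function $\theta_l^\infty\delta/W$ is orthogonal to all monomials, and it vanishes on $(\operatorname{supp}\sigma)^r$.

Choose distinct $y_1,\dots,y_r\in\operatorname{supp}\sigma\setminus\{\pm2\}$. The $2r$ zeros of $\mathbf Q(\cdot,y)$ are then simple. The equations $\theta_l^\infty(y)=0$ form a Vandermonde system for the residues, so $\Theta_\infty(tw_1^{\pm1},y)=0$. Since the support is infinite and $\Theta_\infty$ is holomorphic in $\zeta$ and polynomial in $y$, it vanishes identically on $y_1=Y$.

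If $\epsilon_k/\mathcal E\to0$, then $\Theta_\infty$ is a nonzero polynomial of degree less than $2r$ in $\zeta$. By symmetry it has the $2r$ zeros $tw_a^{\pm1}$ for generic $y$, which is impossible. Therefore $\mathcal E=O(\epsilon_k)$ along the subsequence. Since $D$ vanishes on $y_1=Y$, Claim 1 follows.

\medskip\noindent\textbf{Claim 2:} We have $|b_{k+1}|+|a_{k+2}-1|=o(\epsilon_k)$.

\medskip
Let $\mathbb A$ be the ring of bounded real sequences indexed by $k$, modulo the ideal of sequences that are $o(\epsilon_k)$. The Taylor coefficients of the $\psi_i$ are bounded, so $\Psi$ defines an element of $\mathbb A[[\zeta]][y]$. By Claim 1 and symmetry, it vanishes under each substitution $y_a=Y$. Hence $\Psi=\chi D$ with $\chi\in\mathbb A((\zeta))[y]$. As $D$ is a unit of $\mathbb A[y][[\zeta]]$, no negative power of $\zeta$ occurs in $\chi$. Also $\chi\ne0$, by our normalization of the $v_i$.

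Let $e$ be the total degree of $\chi$ in $y$, and let $[e]$ as a superscript denote the homogeneous component of that degree. Then
\[
\sum_iv_i^{[e+r]}\psi_i=(-t\zeta)^r\,y_1\cdots y_r\,\chi^{[e]}\ne0.
\]
The right side is divisible by $\zeta^r$, so the terms with $i<r$ vanish. The bound $\deg v_i\le2r-i$ leaves only $i=r$ and $e=0$. Since $\psi_r=\zeta^r$, it follows that $\chi$ is a constant $c\in\mathbb A$. Because $\psi_i=\zeta^i+O(\zeta^{i+1})$, the equation $\Psi=cD$ puts every coefficient of every $v_i$ in $c\mathbb A$. Their squares sum to $1$, so $c$ is a unit.

Now compare the coefficients of $y_2\cdots y_r$ in $\Psi=cD$ (the constant terms, if $r=1$). On the right we get $c(-t\zeta)^{r-1}(t^2+\zeta^2)$. On the left, the degree bound excludes $i>r+1$, and divisibility by $\zeta^{r-1}$ excludes $i<r-1$. By \eqref{psi}, there are $c_-,c_0,c_+\in\mathbb A$ with
\[
c(t^2\zeta^{-1}+\zeta)=c_-(X-b_k-a_{k+1}^2M_{k+1})+c_0+c_+M_{k+1}.
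\]
The coefficient of $\zeta^{-1}$ gives $c_-=ct^2$. Thus $c(1-t^2)\zeta=c'+c''M_{k+1}$ for some $c',c''\in\mathbb A$. This forces $c'=0$ and $c''=c(1-t^2)$, which is a unit. So $M_{k+1}=\zeta$ in $\mathbb A[[\zeta]]$, and Claim 2 follows from \eqref{taylor}.

\medskip
The sequence $\epsilon_k$ is non-increasing. Taking a supremum in Claim 2 therefore gives $\epsilon_k\le\epsilon_k/2$ for large $k$, a contradiction. The last assertion of the theorem is Lemma \ref{BS}.
\end{proof}

\begin{theorem}\label{bound}
If $O_n$ holds for some $n\ge2$, then $\sigma$ is proportional to $\sigma_h$ for an admissible $h$ with $\deg h\le18$.
\end{theorem}

\begin{proof}
By Theorem \ref{rigid} and Corollary \ref{core}, the $\epsilon_k$ are eventually zero and $O_2$ holds. By Lemma \ref{BS}, it is enough to show that $\epsilon_8=0$. Suppose instead that the last index $k$ with $(b_k,a_{k+1})\ne(0,1)$ satisfies $k\ge9$. We work in two variables $x,y$. Let $\mathcal V_i$ be the space of all polynomials of degree less than $i$ in each.

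Let $i\in\{k,k+1\}$. Then $M_i=\zeta/h_i$, where $h_i=1-b_i\zeta+\beta\zeta^2$ and $\beta=1-a_{i+1}^2$. Put $\gamma=1-\beta t^2>0$ and
\[
L_i(y)=(t^{-2}-1)h_i(tw)h_i(t/w)+\gamma a_i^2,\qquad y=X(w).
\]
This polynomial in $y$ is positive on $[-2,2]$. It has degree $1$ or $2$ for $i=k$, and it is constant for $i=k+1$.

At $\zeta=tw^{\pm1}$ we have $\zeta+t^2/\zeta=ty$, and hence
\[
h_i(tw)h_i(t/w)M_i=\gamma\zeta-b_it^2+\beta t^3y,\qquad X=y/t-(t^{-2}-1)\zeta.
\]
By \eqref{weyl}, the expression $L_iM_i+\gamma/M_{i-1}$ therefore has the same value $-\ell_i(y)$ at both points, where $\deg\ell_i\le1$. So the Cauchy transform in $x$ of
\[
R_i=a_i^{-1}L_i(y)\varphi_i(x)+\ell_i(y)\varphi_{i-1}(x)+\gamma a_{i-1}\varphi_{i-2}(x)
\]
vanishes at both points. By \eqref{contour}, $R_i$ is orthogonal for $d\sigma(x)/Q(x,y)$ to all polynomials in $x$ of degree less than $i$. It follows that $\omega_i(y)=\int(R_i\varphi_i/Q)\,d\sigma(x)$ is positive. It also follows that, for $f$ and $g$ of degree less than $i$,
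\begin{equation}\label{pair}
\Alt(f(y)R_i)\perp\mathcal V_i,\qquad[\Alt(f(y)R_i),\varphi_i(x)g(y)]=\int fg\,\omega_i\,d\sigma.
\end{equation}

Let $F=(x-y)P_{(k-1,0)}$. It has total degree $k$, it contains $x^k$, and by $O_2$ it is orthogonal to $\mathcal V_k$. The second form in \eqref{pair} is positive definite. So we can choose $f$ of degree less than $k$ such that $A=\Alt(f(y)R_k)-F$ is orthogonal to $\varphi_k(x)g(y)$ whenever $\deg g<k$. By antisymmetry, $A\perp\mathcal V_{k+1}$. By \eqref{pair}, $A'=\Alt(\varphi_k(y)R_{k+1})$ is nonzero and is also orthogonal to $\mathcal V_{k+1}$. Both lie in $\mathcal V_{k+1}+\R\Alt(\varphi_{k+1}(x)\varphi_k(y))$, so $A$ is a multiple of $A'$.

Now $A'$ involves only products $\varphi_a(x)\varphi_b(y)$ with $a,b\ge k-1$. Hence $f(y)R_k$ and $F$ have the same coefficient of $\varphi_a(x)\varphi_b(y)$ whenever $b\le k-3$. Taking $a=k-2$ gives $f=f_1+f_2$, with $\deg f_1\le2$ and $f_2$ in the span of $\varphi_{k-2}$ and $\varphi_{k-1}$. Taking $a=k$ shows that $L_kf$ agrees with a nonzero constant in all components $b\le k-3$. But $L_kf_2$ has no component below $k-4\ge5$, while $\deg L_kf_1\le4$. So $L_kf_1$ is a nonzero constant, which contradicts $\deg L_k\ge1$.
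\end{proof}

\begin{theorem}\label{seven}
If $h$ is admissible and $\deg h\ge7$, then $O_n$ fails for $\sigma_h$ for all large $n$.
\end{theorem}

\begin{proof}
By Corollary \ref{core}, it is enough to rule out that $O_n$ holds for every $n$. Suppose that it does. We use the normalization of Section 2, and put $Z_n=\langle1,1\rangle_n$ and $s=\deg h-4\ge3$.

For $h=1-u^2$, Lemmas \ref{lead} and \ref{adj} with $k=0$ give $Z_n=\prod_{j=1}^n\big([j](1+t^{j-1})\big)^{-1}$. The density for our $h$ is at most $B^n$ times that density, for some constant $B$. Enlarging $B$, we get
\begin{equation}\label{growth}
Z_n\le B^n.
\end{equation}

Let $\mathrm{Sym}=\R[p_1,p_2,\dots]$ be the ring of symmetric functions, mapped to $\Lambda^{(n)}$ by $p_r\mapsto\sum_i(z_i^r+z_i^{-r})$. Elements of degree at most $s$ map into $U_s$. A fixed element is $O(n^c)$ on the torus for some $c$; below, $c$ may change from line to line.

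For $f\in\mathrm{Sym}$, consider the differential
\[
u^{-k}\frac{h(u)}{1-tu^2}\,\Omega(u;z_1,\dots,z_n)\,f(p_r-u^r-u^{-r})\,\frac{du}u.
\]
Its residues at the points $z_i^{\pm1}$ sum to $-(1-t)C_kf$. Its other poles lie at $0$, $\pm t^{-1/2}$ and $\infty$. We have $\Omega=t^n$ when $tu^2=1$, and the expansions at $0$ and $\infty$ are
\[
\Omega=\exp\sum_{r\ge1}\frac{1-t^r}rp_ru^r,\qquad\Omega=t^{2n}\exp\sum_{r\ge1}\frac{1-t^{-r}}rp_ru^{-r}=:t^{2n}\sum_{i\ge0}\gamma_iu^{-i}.
\]
The residue theorem gives
\begin{equation}\label{three}
(1-t)C_kf=C_k^{(0)}f+t^nC_k^{(1)}f+t^{2n}C_k^{(2)}f,
\end{equation}
where the $C_k^{(i)}$ are operators on $\mathrm{Sym}$ that do not depend on $n$. We use two consequences. First, $C_2^{(0)}1$ and $C_2^{(1)}1$ have degree at most $2$, so the residue at infinity shows that $C_21$ is congruent modulo $U_{s-1}$ to a nonzero multiple of $\gamma_s$. Second, for homogeneous $f$, the element $C_k^{(0)}f$ equals $H_kf$ plus terms of degree less than $k+\deg f$, where
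\[
\sum_kH_kf\,u^k=\exp\Big(\sum_{r\ge1}\frac{1-t^r}rp_ru^r\Big)f(p_r-u^{-r}).
\]

The $H_k$ are Jing's operators. The functions $H_{\lambda_1}H_{\lambda_2}\cdots1$ are the ordinary Hall--Littlewood functions $Q^{HL}_\lambda$; see \cite{J} or \cite[Ch.~III, \S5, Ex.~8]{Mac}. They satisfy the Cauchy identity \cite[Ch.~III, (4.4)]{Mac}
\[
\sum_\lambda Q^{HL}_\lambda P^{HL}_\lambda(y)=\exp\sum_{r\ge1}\frac{1-t^r}rp_r\,p_r(y),
\]
and $P^{HL}_{1^s}=e_s$ and $Q^{HL}_{1^s}=(t;t)_se_s$, where $e_s\in\mathrm{Sym}$ is the elementary symmetric function. Specialize $p_r(y)=-t^{-r}$. This expands $\gamma_s$ in the $Q^{HL}_\lambda$, and the coefficient of $Q^{HL}_{1^s}$ is $(-t)^{-s}\ne0$. Therefore
\begin{equation}\label{es}
e_s=a\gamma_s+\sum_{k=2}^sH_kf_k
\end{equation}
for some $a\in\R$ and homogeneous $f_k\in\mathrm{Sym}$ of degree $s-k$.

For $n\ge s$, let $P=P^{(n)}_{1^s}$. It lies in $V_1$ and is congruent to $e_s$ modulo $U_{s-1}$. By $O_n$ it is orthogonal to $U_{s-1}$. By Lemma \ref{adj} it is orthogonal to $C_kf$ for all $f$ and all $k\ge2$. Equations \eqref{three} and \eqref{es} thus write $P$ as the sum of a polynomial orthogonal to $P$ and the error
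\[
-\sum_{k=2}^s\big(t^nC_k^{(1)}f_k+t^{2n}C_k^{(2)}f_k\big),
\]
which is $O(n^c|t|^n)$ on the torus. Hence $\|P\|=O(n^c|t|^n)\,Z_n^{1/2}$.

On the other hand, Lemma \ref{adj} gives $\langle C_1^s1,P\rangle_n=\langle1,\partial_1^sP\rangle_{n-s}=Z_{n-s}$, and $C_1^s1=O(n^c)$ on the torus by \eqref{three}. The Cauchy--Schwarz inequality now gives $Z_{n-s}=O(n^c|t|^n)\,Z_n$. So $Z_n/Z_{n-s}\to\infty$, which contradicts \eqref{growth}.
\end{proof}

\begin{theorem}\label{class}
There is an absolute constant $n_0$ with the following property. Let $0<|t|<1$, and let $\sigma$ be a probability measure on $[-2,2]$ with infinite support. Then the following are equivalent:
\begin{enumerate}
\item $O_n$ holds for every $n$;
\item $O_n$ holds for some $n\ge n_0$;
\item $\sigma$ is proportional to $\sigma_h$ for an admissible $h$ of degree at most $6$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{six} shows that (3) implies (1). Theorems \ref{rigid} and \ref{seven} show that (1) implies (3). Clearly (1) implies (2). It remains to find $n_0\ge2$ such that (2) implies (1).

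By Theorem \ref{bound}, we need only consider $\sigma_h$ with $h$ admissible and $d=8$. By Corollary \ref{core}, property $O_n$ is the vanishing of the inner products $\langle P_\nu^{(p)},P_{\nu'}^{(p)}\rangle_p$ with $p\le n$, $\nu\ne\nu'$ and $\nu_1,\nu'_1\le7$. Each of these is a polynomial in integrals of elements of $V_{14}$, divided by a product of positive Gram determinants. By Theorem \ref{eval}, those integrals are rational functions of $(t,t_1,\dots,t_{18})$ whose denominators do not vanish at admissible parameters. So for admissible parameters, $O_n$ is equivalent to the vanishing of an ideal $I_n\subseteq\R[t,t_1,\dots,t_{18}]$, and $I_n\subseteq I_{n+1}$. By the Hilbert basis theorem, this chain is constant from some $n_0\ge2$ on. Then $O_n$ for one $n\ge n_0$ implies $O_n$ for all $n$.
\end{proof}

\begin{remarks}
Theorem \ref{low} shows that $n_0\ge4$. We do not know the least possible value of $n_0$, and we do not claim that the bound $18$ in Theorem \ref{bound} is sharp.
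\end{remarks}

\end{document}
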